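\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Al-Salam--Carlitz ensembles at all temperatures]{All-order spectral analysis of Al-Salam--Carlitz ensembles at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Al-Salam--Carlitz ensemble with Macdonald parameters $q$ and $t=q^{\beta/2}$. For $\beta=2$, Byun, Jung and Oh found the first two terms in the large-$N$ expansion of its spectral moments, and its limiting density. We prove an expansion to all orders for every joint cumulant of smooth linear statistics. The error bound is uniform in $N$ and in $q,t\in(0,1)$, so it covers every $\beta>0$, the critical points of the phase transitions, and the high-temperature and freezing regimes. For $\beta=2$ we evaluate every coefficient in the expansion of the spectral moments. We also determine the limiting density at all temperatures, and prove a sharp variance bound and a central limit theorem for $C^1$ test functions. The proofs combine a divisibility property of the cumulants with Markov's inequality for polynomials.
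\end{abstract}

\maketitle

\section{Introduction and results}

The $1/N$ expansion of spectral moments links random matrices with the enumeration of maps, and its first terms describe the limiting density and the fluctuations around it. For the $q$-deformed Gaussian unitary ensemble in the scaling $q=e^{-\lambda/N}$, two terms of this expansion were computed in \cite{BFO}. Byun, Jung and Oh \cite{BJO} treated the Al-Salam--Carlitz weight with an arbitrary parameter $a<0$. They gave a positive-sum formula for the moments, two terms of their expansion, and a limiting density with two phase transitions.

These results concern expectations at $\beta=2$. Here we study all cumulants, all orders and all $\beta$. Fix $a<0$ and $q,t\in(0,1)$, and put
\[
\beta=\frac{2\log t}{\log q},\qquad s=t^N,\qquad \sigma(x)=(x-1)(x-a).
\]
We use the usual symbols $[k]_q=(1-q^k)/(1-q)$ and $(x;q)_k=\prod_{0\le l<k}(1-xq^l)$. For $0\le \ell\le N$, let $\Omega_N^\ell$ consist of the vectors $x=(x_1,\dots,x_N)$ with
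\[
x_i=q^{m_i}t^{i-1}\quad(i\le \ell),\qquad x_i=aq^{m_i}t^{i-\ell-1}\quad(i>\ell),
\]
where the integers $m_i$ satisfy $0\le m_1\le\dots\le m_\ell$ and $0\le m_{\ell+1}\le\dots\le m_N$. The \emph{Al-Salam--Carlitz ensemble} is the probability measure on $\Omega_N=\bigcup_\ell\Omega_N^\ell$ proportional to
\begin{equation}\label{weight}
\sw(x)=c_\ell\prod_{i=1}^N|x_i|\,(qx_i;q)_\infty(qx_i/a;q)_\infty\prod_{i<j}I(x_i,x_j),\qquad x\in\Omega_N^\ell,
\end{equation}
where $c_0=1$ and
\begin{equation}\label{Ic}
I(x,y)=|x|^\beta\Big(1-\frac yx\Big)\frac{(qy/(tx);q)_\infty}{(ty/x;q)_\infty},\qquad
\frac{c_{\ell+1}}{c_\ell}=\prod_{j=1}^{N-\ell-1}\frac{I(at^{j-1},t^\ell)}{I(t^\ell,at^{j-1})}.
\end{equation}
If $\beta/2$ is an integer, then $I(x,y)=(x-y)\prod_{|r|<\beta/2}(x-q^ry)$ and $c_\ell=1$. This is the ensemble of \cite{BaF,BF}, and for $t=q$ it is the unitary ensemble of \cite{BJO}. For other $\beta$, the definition follows the construction of Stokman \cite{St} and Olshanski \cite{Ol} for the big $q$-Jacobi weight.

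Write $X_f=\sum_jf(x_j)$ and $p_k=\sum_jx_j^k$, and let $\kappa_n$ denote the joint cumulant of order $n$. Our results are as follows.

\begin{itemize}
\item \textbf{(Exact cumulants; Theorem~\ref{T:exact})} The cumulants of the $p_k$ are given by polynomials, and those of order $n$ contain the factor $((1-q)(1-t))^{n-1}$.
\smallskip
\item \textbf{(Expansion to all orders; Theorems~\ref{T:main} and \ref{T:beta})} All cumulants of smooth linear statistics have complete expansions, uniformly in $(N,q,t)$.
\smallskip
\item \textbf{(Density and fluctuations; Theorems~\ref{T:density} and \ref{T:clt})} The density of \cite{BJO} is the limit whenever $\beta N\to\infty$, and a different density appears when $\beta N$ has a finite positive limit. The fluctuations are Gaussian in both cases.
\end{itemize}

Several algebraic facts about the model are known. Byun and Forrester \cite{BF} proved the formula for averages of Macdonald polynomials conjectured by Morozov, Popolitov and Shakirov. They deduced a duality for $\E p_k$, and that $q^{k/2}\E p_k$ expands in odd powers of $1/N$ when $t=q$. Recursions for the moments follow from the $q$-Virasoro constraints \cite{LPSZ,CM}, and the semiclassical limit at $t=q$ is studied in \cite{MZ}. On the analytic side, discrete loop equations give Gaussian fluctuations \cite{BGG,DK} and higher-order expansions \cite{BoGG} for other discrete log-gases, at fixed $\beta$ and under assumptions on the equilibrium measure. We know of no earlier result that gives the asymptotics below for \eqref{weight} with $\beta\neq2$, or an all-order expansion for smooth test functions even with $\beta=2$.

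We begin with finite $N$. Set $\hbar=(1-q)(t^{-1}-1)$, $\{k\}=q^{-k/2}-q^{k/2}$ and $\{k\}!=\{1\}\cdots\{k\}$.

\begin{thm}[\textbf{Exact spectral cumulants}]\label{T:exact}
\textup{(i)} Let $\bk=(k_1,\dots,k_n)$ be positive integers with sum $d$. There is a unique $P_\bk=P_\bk(q,t,s)\in\mathbb Q[q,t^{-1},s,a]$ such that, for all $N,q,t,a$,
\begin{equation}\label{exact}
\kappa_n(p_{k_1},\dots,p_{k_n})=\frac{\hbar^{\,n-1}P_\bk(q,t,t^N)}{(1-t^{k_1})\cdots(1-t^{k_n})}.
\end{equation}
It has degree at most $d^2$ in each of $q$ and $t^{-1}$, and at most $2d$ in $s$. Moreover, $P_\bk(q,t,s)=P_\bk(t^{-1},q^{-1},s)$.

\textup{(ii)} If $t=q$ and $p\ge1$, the spectral moment $m_{N,p}=\E\sum_jx_j^p$ is given by
\begin{equation}\label{closed}
q^{p/2}m_{N,p}=\frac{1+a^p}{\{p\}}-\sum_{i+j=p}\ \sum_{k=\max(i,j)}^p
\frac{(-1)^{p-k}a^is^k\,\{p\}!\,\{k-1\}!}{\{p-k\}!\,\{i\}!\,\{j\}!\,\{k-i\}!\,\{k-j\}!}.
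\end{equation}
\end{thm}

The proof computes the $P_\bk$ recursively. For example,
\begin{gather*}
P_{(1)}=(1+a)(1-s),\qquad P_{(1,1)}=-as(1-s),\\
P_{(2)}=(1-s)\big((1+a^2)(1+s)+as(1+q)(1+t^{-1})\big).
\end{gather*}
The factor $\hbar^{n-1}$ is what we need for asymptotics. Part (ii) is obtained by the hook-sum method used for $a=-1$ in \cite{MPS,Co,FLSY}. Unlike the formula of \cite{BJO} it has signs, but it contains no sum of length $N$.

Our main theorem involves no scaling relation between the parameters. Adding a constant to a test function changes only $\kappa_1$, in an obvious way, so we may assume that test functions vanish at the origin.

\begin{thm}[\textbf{Uniform expansion to all orders}]\label{T:main}
Fix $a<0$ and $n\ge1$. There are $n$-linear forms $W_{n,j}(q,s;\cdot)$, $j\ge0$, on $\{f\in C^\infty[a,1]:f(0)=0\}$ with the following property. For all $M\ge0$, $N\ge1$ and $q,t\in(0,1)$,
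\begin{multline}\label{main}
\bigg|\kappa_n(X_{f_1},\dots,X_{f_n})-(1-q)^{n-1}\sum_{j=0}^{M-1}(1-t)^{j-1}W_{n,j}(q,t^N;f_1,\dots,f_n)\bigg|\\
\le C(1-q)^{n-1}(1-t)^{M-1}\prod_{k=1}^n\|f_k\|_{C^{6M+10n-8}},
\end{multline}
where $C$ depends only on $a,n,M$. The forms are smooth in $(q,s)$ on the closed square $[0,1]^2$, and there
\begin{equation}\label{Wbound}
|\partial_q^i\partial_s^lW_{n,j}|\le C_{a,n,i,j,l}\prod_{k=1}^n\|f_k\|_{C^{4i+2l+6j+10n-8}}.
\end{equation}
\end{thm}

To pass from polynomials to smooth functions we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV}. Collins and Nagatsu \cite{CN} applied it to cumulants of the classical ensembles. We use it in the three variables $q,t,s$ at once, and this gives the uniformity. We do not claim that the number of derivatives in \eqref{main} is optimal.

For the next four statements, fix $\lambda>0$ and set
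\begin{equation}\label{scaling}
t=e^{-\lambda/N},\qquad s=e^{-\lambda},\qquad \su=(1+a)s,\qquad \sv=2\sqrt{-as(1-s)}.
\end{equation}
The parameter $q=q_N$ remains free. The case $q_N\to1$ corresponds to $\beta N\to\infty$, while $q_N\to q_*<1$ is the high-temperature regime $\beta N\to2\lambda/\log(1/q_*)$. For $0<q<1$ define $d_k$ and $\phi_q$ by
\begin{equation}\label{phi}
D(w)=\frac1{(w;q)_\infty(aw;q)_\infty}=\sum_{k\ge0}d_kw^k,\qquad \phi_q(z)=\sum_{k\ge0}(s;q)_k\,d_k\,z^{-k}.
\end{equation}
We shall see that $\phi_q$ extends meromorphically to $\mathbb C\setminus\{0\}$.

\begin{thm}[\textbf{Limiting spectral density}]\label{T:density}
Assume \eqref{scaling} and $q_N\to q_*\in(0,1]$. For every $f\in C[a,1]$, we have $X_f/N\to\int_a^1f\rho_{q_*}\,dx$ in mean and almost surely. The probability density $\rho_{q_*}$ is as follows.
\begin{itemize}
\item \textup{\textbf{($q_*=1$)}} With $\arccos\xi$ read as $0$ for $\xi\ge1$ and as $\pi$ for $\xi\le-1$,
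\begin{equation}\label{rho1}
\rho_1(x)=\frac{\arccos\xi(x)}{\pi\lambda|x|},\qquad \xi(x)=\frac{(1+a)sx-2as-x^2}{2s\sqrt{a\sigma(x)}}.
\end{equation}
\item \textup{\textbf{($q_*<1$)}} We have $\rho_{q_*}(x)=1/(\lambda|x|)$ where $\phi_{q_*}(x)\phi_{q_*}(x/q_*)<0$, and $\rho_{q_*}(x)=0$ elsewhere.
\end{itemize}
\end{thm}

\begin{rem}[Phase transitions]
Since $q_N=t$ is allowed, $\rho_1$ is the density of \cite[Theorem 1.3]{BJO}, with its three phases written as one formula. For $x\ne0$, we have $|\xi(x)|<1$ exactly when $x\in(\su-\sv,\su+\sv)$. The numerator of $\xi$ changes sign at $x=1$ when $\lambda=\log(1-a)$, and at $x=a$ when $\lambda=\log(1-1/a)$. At high temperature only empty and fully packed intervals remain. Cuenca and Do{\l}\k{e}ga \cite{CD} found such a crystallisation for Jack measures.
\end{rem}

For fixed $\beta$ it is natural to use $\widetilde X_f=\sum_jf(t^{1/2}x_j)$. We write
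\[
\hat f_k=\frac1\pi\int_0^\pi f(\su+\sv\cos\varphi)\cos(k\varphi)\,d\varphi .
\]
Let $\mathsf B_{2r}$ be the Bernoulli numbers and $S_r(m)=\sum_{l=1}^ml^{2r}$. For $p=i+j\ge1$ and $\max(i,j)\le k\le p$, define rational numbers $e_g(i,j,k)$ by
\begin{gather*}
\sum_{g\ge0}e_g(i,j,k)\,h^{2g}=\exp\bigg(\sum_{r\ge1}\frac{\mathsf B_{2r}\,\Delta_r}{2r\,(2r)!}\,h^{2r}\bigg),\\
\Delta_r=S_r(p)+S_r(k-1)-S_r(p-k)-S_r(i)-S_r(j)-S_r(k-i)-S_r(k-j).
\end{gather*}

\begin{thm}[\textbf{Large-$N$ expansion at fixed $\beta$}]\label{T:beta}
Assume \eqref{scaling}, fix $\beta>0$ and let $q=t^{2/\beta}$. There are continuous $n$-linear forms $\cW_{n,j}$ on $C^\infty[a,1]$ such that, for every $M$,
\begin{equation}\label{betaexp}
\kappa_n(\widetilde X_{f_1},\dots,\widetilde X_{f_n})=\sum_{j=0}^{M-1}\cW_{n,j}(f_1,\dots,f_n)\,N^{2-n-j}+O(N^{2-n-M}).
\end{equation}
We have $\cW_{1,0}(f)=\int f\rho_1\,dx$, and
\begin{align}
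\cW_{1,1}(f)&=\Big(\frac2\beta-1\Big)\Big(\frac{f(\su+\sv)+f(\su-\sv)}4-\frac{\hat f_0}2\Big),\label{W11}\\
\cW_{2,0}(f,g)&=\frac2\beta\sum_{k\ge1}k\,\hat f_k\,\hat g_k.\label{W20}
\end{align}
If $\beta=2$, then $\cW_{n,j}=0$ for odd $j$. In this case, for $p\ge1$ and $N>\lambda p/(2\pi)$, there is a convergent expansion $q^{p/2}m_{N,p}=\sum_{g\ge0}\mathcal M_{p,g}N^{1-2g}$ with
\begin{multline}\label{Mpg}
\mathcal M_{p,g}=\lambda^{2g-1}\bigg[(1+a^p)\frac{(2^{1-2g}-1)\,\mathsf B_{2g}\,p^{2g-1}}{(2g)!}\\
-\sum_{i+j=p}\ \sum_{k=\max(i,j)}^p\frac{(-1)^{p-k}a^is^k\,p!\,(k-1)!\;e_g(i,j,k)}{(p-k)!\,i!\,j!\,(k-i)!\,(k-j)!}\bigg].
\end{multline}
\end{thm}

\begin{rem}[Comparison with known expansions]
The case $\beta=2$, $n=1$, $f=x^p$, $M=4$ is \cite[Theorem 1.2]{BJO}. The two critical values of $\lambda$ are not excluded. Formulas \eqref{W11} and \eqref{W20} have the form found by Johansson \cite{Jo} for continuous log-gases. For $\beta\ne2$ we obtain the higher coefficients through the recursion for $P_\bk$, and not in closed form.
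\end{rem}

Much less regularity is needed for the fluctuations.

\begin{thm}[\textbf{Variance bound and central limit theorem}]\label{T:clt}
Let $f\in C^1[a,1]$. For all $N\ge1$ and $q,t\in(0,1)$,
\begin{equation}\label{poincare}
\Var X_f\le\frac{1-q}{1-t}\,|a|\,t^{N-1}(1-t^N)\,\|f'\|_\infty^2,
\end{equation}
with equality for $f(x)=x$. If \eqref{scaling} holds and $q_N\to q_*\in(0,1]$, then
\[
\sqrt{\frac{1-t}{1-q_N}}\,\big(X_f-\E X_f\big)\longrightarrow\mathcal N\big(0,\Sigma_{q_*}(f)\big)
\]
in distribution. Here $\Sigma_{q_*}$ is the continuous extension to $C^1[a,1]$ of the quadratic form $W_{2,0}(q_*,s;f-f(0),f-f(0))$, and $\Sigma_1(f)=\sum_{k\ge1}k\hat f_k^2$.
\end{thm}

For $\beta=2$ this limit theorem is a case of the theorem of Breuer and Duits \cite{BD}. The next result describes the phase transition at the level of single particles.

\begin{cor}[\textbf{Empty and frozen regions}]\label{C:edge}
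In the setting of Theorem~\ref{T:beta}, each of the following holds with probability $1-O(1/N)$.
\begin{itemize}
\item A given compact set disjoint from the support of $\rho_1$ contains no particle.
\item If $\lambda>\log(1-a)$ and $\max(0,\su+\sv)<b<1$, the particles in $[b,1]$ are exactly the points $1,t,t^2,\dots$ that lie in $[b,1]$.
\end{itemize}
\end{cor}

Finally, \cite[Proposition 1.4]{BJO} shows that the zeros of the Al-Salam--Carlitz polynomials $U_N^{(a)}$ have the same limiting density as the particles. In our setting the zeros form the side $q=1$ of the parameter square.

\begin{prop}[\textbf{Expansion for the zeros}]\label{P:zeros}
Let $z_1,\dots,z_N$ be the zeros of $U_N^{(a)}(x;t)$, and let $f\in C^\infty[a,1]$ with $f(0)=0$. For all $N\ge1$, $M\ge0$ and $t\in(0,1)$,
\[
\Big|\sum_{i=1}^Nf(z_i)-\sum_{j=0}^{M-1}(1-t)^{j-1}W_{1,j}(1,t^N;f)\Big|\le C_{a,M}(1-t)^{M-1}\|f\|_{C^{6M+2}}.
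\]
\end{prop}

\subsection*{Organisation of the paper}
Section~\ref{S:prelim} lists the facts that we quote. In Section~\ref{S:loop} we derive the loop equations and prove Theorem~\ref{T:exact} and the bound \eqref{poincare}. Section~\ref{S:asym} contains the proofs of the asymptotic statements.

\section{Preliminaries}\label{S:prelim}

\subsection{Al-Salam--Carlitz polynomials and symmetric functions}
The monic polynomial $U=U_N^{(a)}(\cdot\,;t)$ has its zeros in $(a,1)$ and satisfies
\begin{equation}\label{qdiff}
\sigma(z)U(z/t)+\frac at\,U(tz)=\Big(t^{-N}z^2-(1+a)z+a+\frac at\Big)U(z).
\end{equation}
The Jacobi matrix $\mathsf J$ of the family has diagonal entries $(1+a)t^k$, $k\ge0$, and off-diagonal entries $\sqrt{-at^{k-1}(1-t^k)}$, $k\ge1$. See \cite[Section 14.24]{KLS}.

Let $T_i$ multiply $x_i$ by $q$, and put
\[
B_i(x)=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j},\qquad C_i(x)=\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.
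\]
The operator $\sum_iC_i(T_i^{-1}-1)$ preserves homogeneous symmetric polynomials of each degree. It is triangular in the monomial basis, with diagonal entries
\begin{equation}\label{eigen}
\sum_{i=1}^Nt^{i-1}(q^{-\mu_i}-1),\qquad \mu_1\ge\dots\ge\mu_N\ge0.
\end{equation}
This is the triangularity of Macdonald's operator with parameters $(q^{-1},t^{-1})$; see \cite[Sections VI.3--4]{Ma}.

For $t=q$, the averages of the Schur polynomials are
\begin{equation}\label{schur}
\E s_\mu=s_\mu[A]\prod_{(i,j)\in\mu}(1-q^{N+j-i}),
\end{equation}
where $A$ is the specialisation $p_k\mapsto(1+a^k)/(1-q^k)$. This is \cite[Theorem 1.1]{BF} combined with the hook-content formula. The complete symmetric functions of $A$ are the numbers $d_k$ in \eqref{phi}.

\subsection{Polynomial inequalities}
Markov's inequality states that a polynomial $G$ of degree at most $m$ on an interval of length $\delta$ satisfies
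\begin{equation}\label{markov}
\|G'\|_\infty\le 2m^2\delta^{-1}\|G\|_\infty.
\end{equation}
If $G(x)=(1-x)^mH(x)$ on an interval containing $1$, Taylor's formula with integral remainder gives
\begin{equation}\label{divide}
\|H^{(i)}\|_\infty\le\|G^{(i+m)}\|_\infty.
\end{equation}
Let $\mathsf T_k$ be the Chebyshev polynomials transplanted to $[a,1]$, so that $\|\mathsf T_k\|_\infty=1$. If $g=\sum_kb_k\mathsf T_k$ is smooth, then Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{cheb}
\sum_{k\ge0}(1+k)^r|b_k|\le C_{a,r}\|g\|_{C^{r+1}},\qquad r=0,1,2,\dots.
\end{equation}

\section{Loop equations for spectral cumulants}\label{S:loop}

\subsection{Summation by parts}
In this subsection constants may depend on all parameters. Direct calculation gives
\begin{equation}\label{shift}
\frac{I(qx,y)}{I(x,y)}=\frac{I(y,qx)}{I(y,x)}=t\,\frac{tx-y}{x-y}\cdot\frac{qx-y}{qx-ty}.
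\end{equation}
For $xy<0$, the ratio $I(x,y)/I(y,x)$ is therefore unchanged when either variable is multiplied by $q$. In particular it takes finitely many values on the pairs of opposite sign that occur in $\Omega_N$. Also, $I(x,y)$ is bounded for $x\in[a,1]$ and $y/x\in[-1,t]$. Hence
\begin{equation}\label{wbound}
0<\sw(x)\le C\prod_i|x_i|,
\end{equation}
and the ensemble is well defined.

Two particles of the same sign differ by a factor of at least $1/t$. Thus $|x_i-x_j|\ge(1-t)\max(|x_i|,|x_j|)$ on $\Omega_N$, and $B_i,C_i$ are bounded and nonnegative there. We write $\hat x_i$ for $x$ with the coordinate $x_i$ removed.

\begin{lem}\label{L:parts}
Let $g(y;\hat x)$ be a polynomial in $y$ and $N-1$ further variables, symmetric in the latter. Then
\begin{equation}\label{parts}
\E\sum_{i=1}^N\frac1{x_i}\Big(\sigma(x_i)C_i\,g(x_i;\hat x_i)-\frac{as}t\,B_i\,g(qx_i;\hat x_i)\Big)=0.
\end{equation}
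\end{lem}

\begin{proof}
Both $B_i-1$ and $C_i-t^{N-1}$ are $O\big(|x_i|\sum_{j\ne i}|x_ix_j|^{-1/2}\big)$, and $\sigma(0)t^{N-1}=as/t$. So the $i$-th summand is $O\big(1+\sum_{j\ne i}|x_ix_j|^{-1/2}\big)$, which is integrable by \eqref{wbound}. Put
\[
\alpha_i(x)=\frac{\sw(x)}{x_i}\sigma(x_i)C_i(x)g(x_i;\hat x_i),\qquad
\alpha_i'(x)=\frac{as}t\frac{\sw(x)}{x_i}B_i(x)g(qx_i;\hat x_i).
\]
If $x$ and $T_ix$ both lie in $\Omega_N$, then \eqref{shift} gives
\[
\sw(T_ix)\,\sigma(qx_i)\,C_i(T_ix)=\frac{qas}t\,\sw(x)B_i(x),
\]
that is, $\alpha_i(T_ix)=\alpha_i'(x)$. If $T_ix\notin\Omega_N$, then $tx_i$ is a particle and $B_i(x)=0$. If $T_i^{-1}x\notin\Omega_N$, then either $x_i/t$ is a particle or $x_i\in\{1,a\}$, and $\sigma(x_i)C_i(x)=0$. Summing over pairs $(x,i)$, we obtain
\[
\sum_{|x_i|\ge\varepsilon}(\alpha_i-\alpha_i')=-\sum_{\varepsilon\le|x_i|<\varepsilon/q}\alpha_i'.
\]

It remains to show that the right side tends to $0$ with $\varepsilon$. For given $\ell$ and $i$, the coordinate $x_i$ takes at most one value in this window, and $|\alpha_i'|\le C\prod_{j\ne i}|x_j|$. By dominated convergence we may fix $\hat x=\hat x_i$. For small $\varepsilon$, the particle $x_i$ must then be the one closest to $0$ among those of its sign, and $\hat x\in\Omega_{N-1}^\ell$ for some $\ell$.

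Each such $\hat x$ contributes twice: once with $x_i>0$ and $x\in\Omega_N^{\ell+1}$, and once with $x_i<0$ and $x\in\Omega_N^\ell$. In the first case, \eqref{Ic} allows us to replace $I(x_i,x_j)$ by $I(x_j,x_i)$ for all negative $x_j$, and $c_{\ell+1}$ by $c_\ell$. Since $I(x_j,y)\to|x_j|^\beta$ as $y\to0$, the quantity $\sw(x)/|x_i|$ has the same limit in both cases. As $B_i\to1$, the two limits of $\alpha_i'$ are opposite, and they cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{T:exact}}
Let $\hat p_k=(1-t^k)p_k$ and
\[
Y(z)=\prod_j\frac{z-tx_j}{z-x_j}=\exp\sum_{k\ge1}\frac{\hat p_k}{kz^k}=\sum_{k\ge0}y_kz^{-k},\qquad \frac1{Y(z)}=\sum_{k\ge0}\bar y_kz^{-k},
\]
with $y_{-1}=\bar y_{-1}=0$. For formal variables $u_1,u_2,\dots$ and $\gamma=q/t$, set
\begin{gather*}
F=\exp\Big(\frac1\hbar\sum_{k\ge1}\frac{u_k\hat p_k}k\Big),\qquad \langle G\rangle=\frac{\E[FG]}{\E F},\\
\psi(z)=\exp\Big(-\sum_{k\ge1}\frac{u_k}k[k]_q[k]_{1/t}\,z^k\Big)=\sum_{r\ge0}\psi_rz^r.
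\end{gather*}
The next lemma is the form of the $q$-Virasoro constraints that we need; compare \cite{LPSZ,CM}.

\begin{lem}\label{L:loop}
For every $m\ge1$,
\begin{multline}\label{loop}
\langle y_m-(1+a)y_{m-1}+ay_{m-2}\rangle+as^2\gamma^{m-1}\sum_{r\ge0}\psi_r\langle\bar y_{m-2+r}\rangle\\
=as(1+\gamma)\,\delta_{m,2}+\big(as\psi_1-(1+a)s\big)\,\delta_{m,1}.
\end{multline}
\end{lem}

\begin{proof}
We have the partial fraction expansions
\[
Y(z)=1+(1-t)\sum_i\frac{x_iC_i}{z-x_i},\qquad \frac s{Y(tz)}=s-(1-t)\sum_i\frac{x_iB_i}{z-x_i}.
\]
Expanding at infinity and evaluating at $z=0$ gives, for $k\ge0$,
\begin{equation}\label{sums}
(1-t)\sum_ix_i^kC_i=y_k-s\delta_{k,0},\qquad (1-t)\sum_ix_i^kB_i=\delta_{k,0}-st^{-k}\bar y_k.
\end{equation}
Differentiating at $z=0$ gives $\sum_iC_i/x_i=(s/t)\sum_i1/x_i$ and $\sum_iB_i/x_i=\sum_i1/x_i$.

Now $F(T_ix)=F(x)\psi(tx_i)$. Lemma~\ref{L:parts}, applied to the coefficients of $x_i^{m-1}F$ as a series in $u$, shows that
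\[
\Big\langle\sum_ix_i^{m-2}\Big(\sigma(x_i)C_i-\frac{as}tq^{m-1}\psi(tx_i)B_i\Big)\Big\rangle=0.
\]
For $m=1$ the terms containing $1/x_i$ cancel. Inserting \eqref{sums} into the other terms gives \eqref{loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact} \textup{(i)}]
Define the numbers $P_\bk=\hbar^{1-n}\kappa_n(\hat p_{k_1},\dots,\hat p_{k_n})$. Then
\[
\cF(u):=\hbar\log\E F=\sum_{n\ge1}\frac1{n!}\sum_{k_1,\dots,k_n}P_\bk\,\frac{u_{k_1}\cdots u_{k_n}}{k_1\cdots k_n}.
\]
Multiplying $F$ by $Y(z)^{\pm1}$ shifts each $u_k$ by $\pm\hbar z^{-k}$. With $\partial(z)=\sum_kz^{-k}\partial/\partial u_k$, this gives
\begin{equation}\label{Ypm}
\langle Y(z)^{\pm1}\rangle=\exp\sum_{j\ge1}\frac{(\pm1)^j\hbar^{j-1}}{j!}\,\partial(z)^j\cF.
\end{equation}
No negative power of $\hbar$ appears here.

Give $u_k$ weight $k$, and give $P_\bk$ weight $k_1+\dots+k_n$. By \eqref{Ypm}, the coefficient of a monomial of weight $e$ in $\langle y_k\rangle$ or $\langle\bar y_k\rangle$ is a polynomial over $\mathbb Q[\hbar]$ in the $P$'s, homogeneous of weight $k+e$. Take $\bk=(m,k_2,\dots,k_n)$ of weight $d$, and compare the coefficients of $u_{k_2}\cdots u_{k_n}$ in \eqref{loop}. Since $\psi_r$ has weight $r$, every term except $\langle y_m\rangle$ involves only $P$'s of weight less than $d$. The same holds for the nonlinear part of $\langle y_m\rangle$. In its linear part, the term $j=1$ of \eqref{Ypm} gives a positive rational multiple of $P_\bk$, and the terms $j\ge2$ give $P$'s of weight $d$ with more than $n$ entries.

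We can therefore solve for $P_\bk$ by induction on $d$ and, for fixed $d$, by downward induction on $n\le d$. The coefficients of this recursion are rational polynomials in $a$, $s$, $\gamma$, $\hbar$ and the $[k]_q[k]_{1/t}$. They all lie in $\mathbb Q[q,t^{-1},s,a]$ and are invariant under $(q,t)\mapsto(t^{-1},q^{-1})$. This proves existence and the symmetry. Uniqueness holds because $t^N$ takes infinitely many values for each $t$.

For the degrees, multiply \eqref{loop} by $\E F$ and substitute $u_k=\hbar\tau_k$. As a polynomial in $\tau$, $\psi_r$ has coefficients of degree at most $r$ in each of $q$ and $t^{-1}$. So for a monomial $G$ in the $\hat p_k$ of weight $d-m$, the expectation $\E[y_mG]$ is a linear combination of moments of weight less than $d$. The coefficients have degree at most $d$ in each of $q,t^{-1}$, and at most $2$ in $s$. Since $y_m-\hat p_m/m$ is a polynomial in $\hat p_1,\dots,\hat p_{m-1}$, the products $y_mG$ span over $\mathbb Q$ all polynomials of weight $d$ in the $\hat p_k$. By induction, moments of weight $d$ have degree at most $d^2$ in each of $q,t^{-1}$, and at most $2d$ in $s$. These bounds pass to products of moments, hence to cumulants, and hence to $P_\bk$.
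\end{proof}

For the same reason as in the uniqueness statement, \eqref{loop} and \eqref{Ypm} combine to give polynomial identities in $(q,t^{-1},s,a)$. We may therefore set $u=0$ and $\hbar=0$ in them. Thus, \emph{if $q=1$ or $t=1$}, the series $\cY(z)=\exp\sum_{k\ge1}P_{(k)}z^{-k}/k$ satisfies
\begin{equation}\label{riccati}
\sigma(z)\cY(z)+\frac{\gamma as^2}{\cY(z/\gamma)}=V_\gamma(z):=z^2-(1+a)sz+as(1+\gamma).
\end{equation}
Comparing coefficients shows that \eqref{riccati} has only one solution in $1+z^{-1}\mathbb C[[z^{-1}]]$.

\begin{proof}[Proof of Theorem~\ref{T:exact} \textup{(ii)}]
We use the hook identities \cite[Sections I.3--4]{Ma}
\[
\sum_jx_j^p=\sum_{r=0}^{p-1}(-1)^rs_{(p-r,1^r)},\qquad
\sum_{r=0}^{p-1}(-z)^rs_{(p-r,1^r)}[A]=\frac1{1-z}\,[w^p]\frac{D(w)}{D(zw)}.
\]
Write $\binom{k}{i}_{\!*}=\{k\}!/(\{i\}!\{k-i\}!)$ for $0\le i\le k$, and $\binom ki_{\!*}=0$ for $i>k$. For the hook $(p-r,1^r)$, the product in \eqref{schur} is
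\[
(sq^{-r};q)_p=\sum_{k=0}^p(-s)^kq^{-rk}q^{k(p-1)/2}\binom pk_{\!*}.
\]
Now sum over $r$. The term $k=0$ gives $(1+a^p)/(1-q^p)$. For $k\ge1$ we take $z=q^{-k}$ and use
\[
[w^p]\frac{D(w)}{D(q^{-k}w)}=[w^p]\,(wq^{-k};q)_k(awq^{-k};q)_k
=(-1)^pq^{-p(k+1)/2}\sum_{i+j=p}a^i\binom ki_{\!*}\binom kj_{\!*}.
\]
Since $q^{-k/2}/(1-q^{-k})=-1/\{k\}$, we arrive at
\begin{equation}\label{closed2}
q^{p/2}m_{N,p}=\frac{1+a^p}{\{p\}}-\sum_{k=1}^p\frac{(-1)^{p-k}s^k}{\{k\}}\binom pk_{\!*}\sum_{i+j=p}a^i\binom ki_{\!*}\binom kj_{\!*},
\end{equation}
which is \eqref{closed}.
\end{proof}

\subsection{Proof of the variance bound}
For a symmetric polynomial $G$, let $\nabla_iG(x)=(G(T_i^{-1}x)-G(x))/x_i$ and
\[
\cD G=\sum_i\frac1{x_i}\Big(\sigma(x_i)C_i\,(\nabla_iG)(x)-\frac{as}tB_i\,(\nabla_iG)(T_ix)\Big).
\]
The $i$-th bracket vanishes at $x_i=0$. So $\cD G$ is symmetric and becomes a polynomial on multiplication by $\prod_{i<j}(x_i-x_j)$. It is therefore a polynomial itself. The operator $\cD$ does not raise the degree, and its degree-preserving part is $\sum_iC_i(T_i^{-1}-1)$. By \eqref{eigen}, on symmetric polynomials of bounded degree it has the simple eigenvalue $0$, belonging to the constants, and all other eigenvalues are at least $q^{-1}-1$.

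For another symmetric polynomial $H$, Lemma~\ref{L:parts} applied to $H\nabla_iG$ gives
\[
\E[H\,\cD G]=\frac{|a|s}{qt}\,\E\sum_iB_i\,\frac{(H(T_ix)-H(x))(G(T_ix)-G(x))}{x_i^2}.
\]
No nonzero polynomial vanishes on $\Omega_N$, so $\E[HG]$ is an inner product, and $\cD$ is self-adjoint for it. Hence $\Var G\le\frac q{1-q}\E[G\,\cD G]$. Take $G=X_f$ with $f$ a polynomial. Then $|G(T_ix)-G(x)|\le(1-q)|x_i|\,\|f'\|_\infty$. Also $B_i\ge0$, and $\sum_iB_i=(1-s)/(1-t)$ by \eqref{sums}. This proves \eqref{poincare} for polynomials, and the general case follows by approximation in $C^1$. Equality for $f(x)=x$ follows from $P_{(1,1)}=-as(1-s)$, which is the coefficient of $u_1$ in \eqref{loop} with $m=1$. \qed

\section{Analysis of scaled cumulants and densities}\label{S:asym}

\subsection{Proof of Theorem~\ref{T:main}}
Here constants depend only on $a$, $n$, $M$ and the orders of derivatives.

\smallskip
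\emph{Step 1: polynomial test functions.} Let $f_k=xg_k$, where each $g_k$ is a polynomial of degree less than $d$ with $\|g_k\|_\infty\le1$ on $[a,1]$. By \eqref{exact},
\[
\kappa_n(X_{f_1},\dots,X_{f_n})=\frac{(1-q)^{n-1}}{1-t}\,R(q,t,t^N).
\]
The function $R(q,t,s)$ is multilinear in the $f_k$, and equals $t^{1-n}P_\bk/\prod_i[k_i]_t$ on monomials. It is regular at $t=1$, so we can define
\[
W_{n,j}(q,s)=\frac{(-1)^j}{j!}\,\partial_t^jR(q,1,s).
\]
Put $L=nd$ and
\[
Q(t)=t^{L^2+n}\prod_{k=1}^d\Big(\frac{[k]_t}k\Big)^n,\qquad S=\big((1-q)(1-t)\big)^{n-1}QR.
\]
By Theorem~\ref{T:exact}, $QR$ and $S$ are polynomials of degree at most $Cd^2$ in $q$ and in $t$, and at most $2L$ in $s$.

On $\Omega_N$ we have $\sum_j|x_j|\le(1+|a|)/(1-t)$. So $(1-t)X_{f_k}$ is bounded by $1+|a|$, and
\begin{equation}\label{apriori}
(1-t)^n|\kappa_n|\le C,\qquad |S(q,t,t^N)|=Q(t)(1-t)^n|\kappa_n|\le C
\end{equation}
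for all $N\ge1$ and $q,t\in(0,1)$.

\smallskip
\emph{Step 2: from $s=t^N$ to all $s$.} Let $\delta=1/(16L^2)$, and fix $q\in(0,1)$ and $t\in[1-\delta,1)$. Every $s\in[0,1]$ is within $\delta$ of some $t^N$ with $N\ge1$. By \eqref{apriori} and \eqref{markov}, the number $K=\max_{s\in[0,1]}|S(q,t,s)|$ satisfies
\[
K\le C+\delta\cdot2(2L)^2K=C+K/2.
\]
By continuity, $|S|\le2C$ on the whole box $\mathcal B=[0,1]\times[1-\delta,1]\times[0,1]$.

\smallskip
\emph{Step 3: derivatives.} By \eqref{markov}, a derivative of $S$ on $\mathcal B$ costs a factor $Cd^4$ in $q$, a factor $Cd^6$ in $t$, and a factor $Cd^2$ in $s$. By \eqref{divide}, division by $((1-q)(1-t))^{n-1}$ costs $Cd^{10(n-1)}$. On $[1-\delta,1]$ we have $1\ge Q(t)\ge t^{3L^2}\ge1/2$, so \eqref{markov} also gives $|(1/Q)^{(j)}|\le Cd^{6j}$. Altogether,
\begin{equation}\label{Rbound}
|\partial_q^i\partial_s^l\partial_t^jR|\le Cd^{\,4i+2l+6j+10(n-1)}\qquad\text{on }\mathcal B.
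\end{equation}
For $t\ge1-\delta$, Taylor's formula now yields
\begin{equation}\label{polyexp}
\Big|R(q,t,t^N)-\sum_{j<M}(1-t)^jW_{n,j}(q,t^N)\Big|\le C\big((1-t)d^6\big)^Md^{10(n-1)}.
\end{equation}

Suppose instead that $t<1-\delta$. The function $((1-q)(1-t))^{n-1}R(q,t,t^N)$ is a polynomial in $q$ of degree at most $Cd^2$, and it is bounded on $[0,1]$ by \eqref{apriori}. So \eqref{markov} and \eqref{divide} give
\[
|R(q,t,t^N)|\le C\delta^{1-n}d^{4(n-1)}\le Cd^{6(n-1)}.
\]
Since $(1-t)d^6\ge1/(16n^2)$, this bound and \eqref{Rbound} show that each term on the left of \eqref{polyexp} is bounded by the right side. Hence \eqref{polyexp} holds for all $t\in(0,1)$.

\smallskip
\emph{Step 4: smooth test functions.} Write $f_k=xg_k$ with $g_k(x)=\int_0^1f_k'(vx)\,dv$, so that $\|g_k\|_{C^{r+1}}\le\|f_k\|_{C^{r+2}}$. Expand each $g_k$ in Chebyshev polynomials, and define $W_{n,j}$ by multilinearity. To the term $(\mathsf T_{m_1},\dots,\mathsf T_{m_n})$ apply \eqref{Rbound} and \eqref{polyexp} with $d=1+\max_km_k\le\prod_k(1+m_k)$. By \eqref{cheb}, the series for $W_{n,j}$ converges uniformly on $[0,1]^2$ together with all its derivatives, and satisfies \eqref{Wbound}. The cumulant can also be expanded term by term, since the Chebyshev series converge uniformly. Summing \eqref{polyexp} gives \eqref{main}. \qed

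\subsection{Proof of Theorem~\ref{T:density}}
By \eqref{exact}, $\E p_k/N\to P_{(k)}(q_*,1,s)/(\lambda k)$. The mean empirical measures live on $[a,1]$, so they converge weakly to a probability measure $\rho$ with these moments. For a polynomial $f$, Theorem~\ref{T:main} shows that the second and fourth cumulants of $X_f$ are $O(N)$. The fourth central moment of $X_f/N$ is then $O(N^{-2})$. Convergence in mean and almost surely follows, the latter by the Borel--Cantelli lemma. It extends to continuous $f$ by uniform approximation.

To identify $\rho$, note that at $(q,t)=(q_*,1)$ we have
\[
\log\cY(z)=\lambda\int\frac x{z-x}\,d\rho(x).
\]
Equation \eqref{riccati}, with $\gamma=q_*$, therefore holds on $\mathbb C\setminus[a,1]$ by analytic continuation. As $z\to0$ along the imaginary axis, dominated convergence gives $\cY(z)\to se^{\lambda\rho(\{0\})}$. By \eqref{riccati} this limit is $s$ or $q_*s$, so $\rho(\{0\})=0$.

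An interval $[b,b']\subset(0,1]$ holds at most $1+(N/\lambda)\log(b'/b)$ particles, and a similar bound holds on the negative axis. Hence $\rho$ has a density $\rho(x)\le1/(\lambda|x|)$. For almost every $x$ we have $\operatorname{Im}\log\cY(x+i0)=-\pi\lambda x\rho(x)$. Since $\pi\lambda|x|\rho(x)\in[0,\pi]$, it follows that
\begin{equation}\label{inversion}
\pi\lambda|x|\rho(x)=\arccos\frac{\operatorname{Re}\cY(x+i0)}{|\cY(x+i0)|}.
\end{equation}

Let $q_*=1$. Then $\cY(x+i0)$ is a root of $\sigma\cY^2-V_1\cY+as^2=0$. The two roots have product $as^2/\sigma>0$ and sum $V_1/\sigma=2\xi\sqrt{as^2/\sigma}$. If $|\xi|<1$, they are complex conjugates and the ratio in \eqref{inversion} equals $\xi$. Otherwise they are real and have the sign of $\xi$. This proves \eqref{rho1}. We also record that
\begin{equation}\label{disc}
V_1(z)^2-4as^2\sigma(z)=z^2\mathsf R(z),\qquad \mathsf R(z)=(z-\su)^2-\sv^2.
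\end{equation}

Now let $q=q_*<1$. From $D(qw)=(1-w)(1-aw)D(w)$ we get $(1-q^k)d_k=(1+a)d_{k-1}-ad_{k-2}$. Thus $b_k=(s;q)_kd_k$ satisfies
\[
(1-q^k)b_k=(1+a)(1-sq^{k-1})b_{k-1}-a(1-sq^{k-1})(1-sq^{k-2})b_{k-2}.
\]
This recurrence is equivalent to
\[
\sigma(z)\phi_q(z)+qas^2\phi_q(z/q^2)=V_q(z)\phi_q(z/q).
\]
The series for $\phi_q$ converges for $|z|>\max(1,|a|)$, and this equation continues it meromorphically to $\mathbb C\setminus\{0\}$. Dividing by $\phi_q(z/q)$ shows that $\phi_q(z)/\phi_q(z/q)$ solves \eqref{riccati}, so it equals $\cY(z)$. It is real on the real axis, and \eqref{inversion} gives the stated density. \qed

\subsection{Proof of Theorem~\ref{T:beta}}
The function $f(t^{1/2}x)$ has a Taylor expansion in $1/N$ to all orders in every $C^r[a,1]$, with coefficients depending continuously on $f\in C^\infty[a,1]$. Both $1-q$ and $1-t$ are analytic in $1/N$ with a simple zero at the origin. Insert these expansions into \eqref{main}, and expand $W_{n,j}$ at $q=1$ using \eqref{Wbound}. This gives \eqref{betaexp} with continuous forms $\cW_{n,j}$. Polynomials are dense in $C^\infty[a,1]$, so it suffices to check the remaining claims on polynomials.

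Let $h=\lambda/N$. On the monomials $x^{k_1},\dots,x^{k_n}$, the left side of \eqref{betaexp} is
\begin{equation}\label{sinh}
\frac{\hbar^{n-1}P_\bk(e^{-2h/\beta},e^{-h},s)}{\prod_i2\sinh(k_ih/2)}.
\end{equation}
The value of $\cW_{1,0}$ follows from Theorem~\ref{T:density}. If $\beta=2$, the numerator of \eqref{sinh} is even in $h$ by the symmetry of $P_\bk$. So $\cW_{n,j}=0$ for odd $j$.

The same symmetry gives $\partial_tP_{(k)}=-\partial_qP_{(k)}$ at $q=t=1$. By \eqref{sinh},
\[
\sum_{k\ge1}\cW_{1,1}(x^k)z^{-k}=\Big(1-\frac2\beta\Big)\Lambda(z),\qquad \Lambda=\partial_q\log\cY\,\big|_{q=t=1}.
\]
At $q=t=1$, put $\eta=as^2/\cY$. By \eqref{riccati} and \eqref{disc}, we have $\eta=(V_1-z\sqrt{\mathsf R})/2$ and $\sigma\cY-\eta=z\sqrt{\mathsf R}$. Differentiating \eqref{riccati} in $q$ along $t=1$ gives
\[
z\sqrt{\mathsf R}\,\Lambda=as-\eta+z\eta'=\frac{z^2}2\Big(1-\frac{z-\su}{\sqrt{\mathsf R}}\Big).
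\]
Therefore
\[
\frac{\Lambda(z)}z=\frac1{2\pi}\int_0^\pi\frac{d\varphi}{z-\su-\sv\cos\varphi}-\frac14\Big(\frac1{z-\su-\sv}+\frac1{z-\su+\sv}\Big),
\]
which proves \eqref{W11}.

By \eqref{sinh}, $\cW_{2,0}$ is $2/\beta$ times its value at $\beta=2$. At $\beta=2$ the ensemble is an orthogonal polynomial ensemble, and for polynomials $f,g$,
\[
\kappa_2(X_f,X_g)=\sum_{i<N\le j}f(\mathsf J)_{ij}\,g(\mathsf J)_{ij}.
\]
Only indices at bounded distance from $N$ contribute. There the diagonal and off-diagonal entries of $\mathsf J$ tend to $\su$ and $\sv/2$, so $f(\mathsf J)_{ij}\to\hat f_{j-i}$. Each value $j-i=k$ occurs $k$ times, and \eqref{W20} follows.

Finally, let $\beta=2$, so that $\{k\}=2\sinh(kh/2)$. Inserting
\[
\log\frac{\{k\}}{kh}=\sum_{r\ge1}\frac{\mathsf B_{2r}(kh)^{2r}}{2r\,(2r)!},\qquad
\frac1{\{p\}}=\sum_{g\ge0}\frac{(2^{1-2g}-1)\mathsf B_{2g}}{(2g)!}(ph)^{2g-1}
\]
into \eqref{closed} gives \eqref{Mpg}. The binomial coefficients in \eqref{closed2} are entire in $h$, so there are no poles in $0<|h|<2\pi/p$. The series therefore converges for $N>\lambda p/(2\pi)$. \qed

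\subsection{Proofs of Theorem~\ref{T:clt} and Corollary~\ref{C:edge}}
The bound \eqref{poincare} was proved in Section~\ref{S:loop}. Put
\[
Z_f=\sqrt{(1-t)/(1-q_N)}\,(X_f-\E X_f).
\]
For smooth $f$, Theorem~\ref{T:main} shows that $\Var Z_f\to\Sigma_{q_*}(f)$. It also shows that the cumulant of $Z_f$ of order $n\ge3$ is $O\big(((1-q_N)(1-t))^{n/2-1}\big)$, which tends to $0$. So $Z_f$ is asymptotically Gaussian. By \eqref{poincare}, $\Var Z_f\le|a|\,\|f'\|_\infty^2$ uniformly in $N$ and $q_N$. Hence both $\Sigma_{q_*}$ and the limit theorem extend to $C^1[a,1]$ by density. The formula for $\Sigma_1$ is \eqref{W20} with $\beta=2$. \qed

\begin{proof}[Proof of Corollary~\ref{C:edge}]
For the first claim, take a smooth $f\ge0$ that equals $1$ near the compact set and vanishes near the support of $\rho_1$. This support contains $[\su-\sv,\su+\sv]$, so $\cW_{1,0}(f)=\cW_{1,1}(f)=0$. Thus $\E\widetilde X_f=O(1/N)$. For large $N$, a particle in the compact set forces $\widetilde X_f\ge1$.

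For the second claim, choose $b'$ with $\max(0,\su+\sv)<b'<b$. On $(b',1)$ we have $|\xi|\ge1$, and $\xi<0$ near $1$. So $\rho_1(x)=1/(\lambda x)$ there. Take a smooth $f$ that vanishes on $[a,b']$ and has $f'>0$ on $(b',1]$. Since $x_i\le t^{i-1}$,
\[
\Delta:=\sum_{i\ge1}f(t^{i-1/2})-\widetilde X_f\ge0.
\]
By the midpoint rule, the sum equals $N\int f\rho_1\,dx+O(1/N)$. Also $\cW_{1,1}(f)=0$, so $\E\Delta=O(1/N)$.

Set $x_j=0$ for $j>N$. If $x_i\ne t^{i-1}$ for some $i$ with $t^{i-1}\ge b$, then $x_j\le qt^{j-1}$ for all $j\ge i$. In that case
\[
\Delta\ge\sum_{j:\,t^{j-1}<b}\big(f(t^{j-1/2})-f(qt^{j-1/2})\big),
\]
and the right side tends to $(2/\beta)f(b)>0$. This event therefore has probability $O(1/N)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:zeros}}
By \eqref{qdiff}, the function
\[
t^N\frac{U(z/t)}{U(z)}=\prod_{i=1}^N\frac{z-tz_i}{z-z_i}
\]
solves \eqref{riccati} with $q=1$, $\gamma=1/t$ and $s=t^N$. By uniqueness, $(1-t^k)\sum_iz_i^k=P_{(k)}(1,t,t^N)$ for all $k\ge1$. In view of \eqref{exact}, we have $\sum_if(z_i)=\lim_{q\to1}\E X_f$ for every polynomial $f$, and then for every continuous $f$. Letting $q\to1$ in \eqref{main} with $n=1$ completes the proof. \qed

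\end{document}
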